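\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}

\newcommand{\proof}{{\bf Proof. }}
\newcommand{\oo}{{\cal O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dz}{\mathbb{Z}}
\newcommand{\dr}{\mathbb{R}}

\begin{document}
\title{Self-dual fields in the categories $C_n$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fields of characteristic $p$ which are objects of Osipov's
category $C_n$ and are isomorphic to their own duals. We prove that such a
field, if it has a nonzero topologically nilpotent element, is a complete
discrete valuation field whose residue field is self-dual in $C_{n-1}$.
When the structure maps shift the filtrations by bounded amounts, we obtain
a full classification: the self-dual fields are the local fields of
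dimension at most $n$, with their usual $C_n$-structures.
\end{abstract}

\section{Introduction}

The purpose of this note is to characterize higher-dimensional local fields
by the property on which their harmonic analysis rests: every character of
the additive group is $x \mapsto \tau(ax)$ for one fixed character $\tau$.

The model is the field $\mathbb{F}_q((t))$. By the classical theorem of van
Dantzig, Pontryagin and Jacobson, every nondiscrete locally compact
commutative field of characteristic $p$ has this form,
see~\cite[ch.~I]{W}. No valuation is assumed in that theorem. It is
constructed as the module of a Haar measure, and compactness makes it
discrete.

An $n$-dimensional local field $\mathbb{F}_q((t_n))\ldots((t_1))$ is not
locally compact for $n>1$, and such fields are defined by prescribing a
chain of discrete valuations. A substitute for local compactness is provided
by the categories $C_n$ of D.V.~Osipov~\cite{O}, which are close to earlier
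constructions of A.A.~Beilinson~\cite{B} and K.~Kato~\cite{K}. Osipov showed
that higher local fields and adelic spaces belong to $C_n$. His motivation
was the harmonic analysis proposed by A.N.~Parshin in~\cite{P}, and the
Fourier transform on $C_2$ was later constructed in~\cite{OP}. It takes
functions on a space to functions on the dual space. So we ask the converse
question: which fields in $C_n$ are their own duals?

The main results are theorems~\ref{th1} and~\ref{th2}. Theorem~\ref{th1}
concerns a self-dual field in $C_n$ of characteristic $p$ with a nonzero
topologically nilpotent element. It says that this is a complete discrete
valuation field, and that the residue field is self-dual in $C_{n-1}$.
Theorem~\ref{th2} concerns the fields whose structure maps respect the
filtrations up to bounded shifts. It says that the self-dual ones are exactly
the local fields of dimension at most $n$. Thus the chain of valuations, their
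discreteness, the finiteness of the last residue field and the residue
formula for $\tau$ are all consequences of self-duality.

The closest earlier results start from a field already known to be a higher
local field. They compare its valuations, topology and ind-pro structure,
see~\cite{Y}, \cite{BGW2}. Here we have to produce the valuations, with
neither a Haar measure nor compactness.

The proof has three steps. First, the adjoint of the Frobenius map is an
analogue of the Cartier operator, and it gives a Frobenius splitting, as
in~\cite{MR}. Hence the field has a power-multiplicative norm. Second, a
suitably normalized complete power-multiplicative norm on a field is
multiplicative. K.S.~Kedlaya~\cite{Ke} proved this for algebras over a
nondiscretely valued field. Our fields will turn out to be discretely
valued, so we give a proof without that assumption. Third, we apply Baire's
theorem to one of the inner filtrations, and find that the valuation is
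discrete.

We consider only commutative fields of characteristic $p$ and complete spaces
with countable filtrations. The bound on the shifts in theorem~\ref{th2} is
used only to find topologically nilpotent elements. We do not know whether it
can be dropped, nor whether the theorems have analogues in characteristic
zero.

\section{Fields in $C_n$}

\subsection{Constructions}

\subsubsection{Spaces and morphisms} \label{spaces}

Let $k=\mathbb{F}_p$. A {\em standard space of level $n$} is a space
$$
V=V_0((t_n))\ldots((t_1)) \mbox{,}
$$
where $V_0$ is a finite-dimensional $k$-vector space with a nondegenerate
symmetric bilinear form. For $n\ge1$ we write $V=W((t_1))$, with $W$ standard
of level $n-1$. We denote by $\nu$ the order in $t_1$, and put
$V(i)=t_1^iW[[t_1]]$. The topology of $V$ will always be the one with base
$V(i)$ at zero. It is complete and metrizable. A subset is {\em bounded} when
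it lies in some $V(i)$. The formula
$$
\Big\langle \sum x_it_1^i,\ \sum y_it_1^i\Big\rangle
=\sum\langle x_i,y_{-i}\rangle
$$
defines by induction a pairing on $V$. It identifies $V$ with the
contragredient space $D_n(V)$ of~\cite{O}.

\begin{defin} \label{def1}
Let $V$, $V'$ be standard spaces of level $n$, and let $M:V^r\to V'$ be an
$r$-linear map. If $n=0$, then $M$ is a morphism, and it has every slope
$\rho>0$. If $n\ge1$, the components of $M$ are the maps
$$
(x_1,\ldots,x_r)\longmapsto \mbox{the coefficient of $t_1^j$ in }
M(x_1t_1^{i_1},\ldots,x_rt_1^{i_r})
$$
from $W^r$ to $W'$, and we use induction.
\begin{enumerate}
\item $M$ is a morphism if its components are morphisms and
$$
M(V(i_1),\ldots,V(i_r))\subset V'(a(i_1,\ldots,i_r))
$$
for some function $a:\dz^r\to\dz$ which tends to $+\infty$ when one argument
tends to $+\infty$ and the others are fixed.
\item $M$ has slope $\rho$ if its components have slope $\rho$ and, for some
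constant $c$,
$$
\nu(M(x_1,\ldots,x_r))\ge\rho\,(\nu(x_1)+\ldots+\nu(x_r))-c \mbox{.}
$$
\end{enumerate}
\end{defin}

For $r=1$ the morphisms are those of the category $C_n$. A map which has a
slope is a morphism. The constants $c$ of different components need not be
related to each other.

\begin{prop} \label{formal}
\begin{enumerate}
\item Sums and compositions of morphisms are morphisms. So are the maps
obtained from a morphism by fixing some of its arguments. These operations
preserve slope $1$. Slopes of linear maps multiply under composition.
\item A linear morphism $A$ has an adjoint $A^*$, which is a morphism. If $A$
has slope $\rho$, then $A^*$ has slope $1/\rho$.
\item If $M$ is an $r$-linear morphism and $x\mapsto M(x,\ldots,x)$ is
additive, then this map is a morphism. It has slope $r$ if $M$ has slope $1$.
\end{enumerate}
\end{prop}
\proof We use induction on $n$. In the first statement the conditions on the
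filtrations are clear, and a component of the new map is a finite sum of maps
obtained by the same operation from components.

For the second statement let $A_{ij}$ be the component from $t_1^i$ to
$t_1^j$. It vanishes for $j<a(i)$, and we can take $a$ nondecreasing. The
adjoint has the component $A_{ij}^*$ from $t_1^{-j}$ to $t_1^{-i}$. Only the
indices $i$ with $a(i)\le-l$ contribute to $A^*(V'(l))$. They are bounded
above by a number which tends to $-\infty$ as $l\to+\infty$. Moreover,
$j\ge\rho i-c$ is equivalent to $-i\ge-j/\rho-c/\rho$.

In the third statement the conditions on the filtrations are again clear, and
each component is additive and is the diagonal of a component of $M$. The
proposition is proved.

\medskip

By a {\em $C_n$-space} we will mean a direct summand $X=eV$, where $V$ is
standard of level $n$ and $e$ is an idempotent morphism. (These are the
countable $n$-Tate spaces over $k$, see~\cite{BGW1}.) A linear or multilinear
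map between such spaces is a morphism, or has slope $\rho$, if this holds
after composing it with $e$ in each argument.

We put $X(i)=X\cap V(i)$. The space $X$ is closed in $V$, hence complete. Its
dual is $\check X=e^*V$. We identify $y\in\check X$ with the functional
$\langle y,\cdot\rangle$ on $X$, and call it a {\em character}. A subspace of
$X$ is {\em weakly closed} if it is an intersection of kernels of characters.
Such a subspace is closed, and its preimage under a linear morphism is weakly
closed. The subspaces $X(i)$ are weakly closed.

For $0\le l\le n$ and a finite set $B\subset\dz^l$ we put
$$
V_B=\bigoplus_{\beta\in B}t_1^{\beta_1}\cdots t_l^{\beta_l}\,
V_0((t_n))\ldots((t_{l+1})) \mbox{.}
$$
Let $\iota_B:V_B\to V$ and $\pi_B:V\to V_B$ be the inclusion and the
projection. We regard $V_B$ as a standard space of level $n-l$. So for $l<n$
its topology and its bounded sets are defined by $t_{l+1}$. A character of $V$
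restricts to a character of $V_B$. If $M$ is a morphism and
$B,B'\subset\dz^l$, then $\pi_{B'}M(\iota_B\,\cdot,\ldots,\iota_B\,\cdot)$ is
a morphism of level $n-l$. It has slope $\rho$ if $M$ does.

\subsubsection{Self-dual fields}

\begin{defin} \label{def2}
\begin{enumerate}
\item A $C_n$-field is a $C_n$-space $K=eV$ with a bilinear morphism
$K\times K\to K$ which makes it a commutative field.
\item A $C_n$-field is self-dual if there is a character $\tau$ such that
$$
D:K\longrightarrow\check K \mbox{,}\qquad D(a)(x)=\tau(ax) \mbox{,}
$$
is an isomorphism of $C_n$-spaces.
\item A self-dual $C_n$-field is filtered if $e$, the multiplication, $D$ and
$D^{-1}$ have slope $1$.
\end{enumerate}
\end{defin}

\begin{prop} \label{lower}
Let $K=eV$ be a discrete self-dual $C_n$-field, $n\ge1$. Then for a
sufficiently large interval $B=[-N,N]\subset\dz$ the map $\pi_B$ identifies
$K$ with a self-dual $C_{n-1}$-field in $V_B$, and the inverse map is
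$e\iota_B$. This field is filtered if $K$ is filtered.
\end{prop}
\proof Since $K$ is discrete, $e$ kills some $V(i)$. Therefore $\check K$ is
bounded. By self-duality both $K$ and $\check K$ are bounded and discrete. We
choose $N$ so that they lie in $V(-N)$, and so that $e$ and $e^*$ kill
$V(N+1)$.

Then $e\iota_B\pi_B$ is the identity on $K$, and $e^*\iota_B\pi_B$ is the
identity on $\check K$. So $e'=\pi_Be\iota_B$ is an idempotent, with adjoint
$\pi_Be^*\iota_B$. The map $\pi_B$ takes $K$ and $\check K$ bijectively to
$e'V_B$ and to its dual, and it preserves the pairing between them. The
multiplication, $D$ and $D^{-1}$ become the maps
$$
\pi_B(e\iota_Bx\cdot e\iota_By) \mbox{,}\qquad \pi_BDe\iota_B \mbox{,}\qquad
\pi_BD^{-1}e^*\iota_B \mbox{.}
$$
These maps and $e'$ are morphisms of level $n-1$, and have slope $1$ in the
filtered case. The proposition is proved.

\subsection{Examples}

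\subsubsection{Higher local fields.}
Let $k'$ be a finite extension of $k$ with the trace form, and let
$J\subset\{1,\ldots,n\}$. We denote by
$$
k'_J\subset k'((t_n))\ldots((t_1))
$$
the subfield of series which involve only the variables $t_j$, $j\in J$. It is
a local field of dimension $|J|$, and it is the image of a coordinate
projection. It is a filtered self-dual $C_n$-field. For $\tau$ we take the
trace of the constant term, that is,
$$
\tau(x)=\mathop{\rm Tr}\nolimits_{k'/k}\mathop{\rm Res}
\Big(x\bigwedge_{j\in J}\frac{dt_j}{t_j}\Big) \mbox{.}
$$

\subsubsection{Fields without duality.}
Every countable field $E$ of characteristic $p$ is a $C_2$-field with
multiplication of slope $1$. Indeed, enumerate its elements $x_1,x_2,\ldots$,
and give $x_j$ the weight $j$. The monomials of weight at most $i$ span a
finite-dimensional space $E_i$. We identify a complement to $E_{i-1}$ in $E_i$
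with a coordinate subspace of $t_1^{-i}k((t_2))$. Thus no classification can
be expected without self-duality.

\subsubsection{A self-dual ring with dense orders.}
In $k((t_2))((t_1))$ we rename the monomial
$t_1^{a+\lfloor b\sqrt2\rfloor}t_2^b$ as $x^ay^b$, and we multiply the
monomials by adding the exponents $(a,b)$. This defines a ring structure of
slope $1$, which is self-dual by means of the constant term. We have
$$
\lim_{j\to\infty}\nu((x^ay^b)^j)/j=a+b\sqrt2 \mbox{,}
$$
and these numbers are dense in $\dr$. So the discreteness in
theorem~\ref{th1} is not a formal consequence of the indexing of the
filtration by $\dz$.

\subsection{The valuation of a self-dual field}

An element $s$ is {\em topologically nilpotent} if $s^j\to0$.

\begin{Th} \label{th1}
Let $K$ be a self-dual $C_n$-field, $n\ge1$, which contains a nonzero
topologically nilpotent element.
\begin{enumerate}
\item The topology and the bounded sets of $K$ are those of a complete
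discrete valuation.
\item Let $\oo$ be its valuation ring, and $\m$ the maximal ideal. There is
an idempotent morphism $f:K\to K$ such that $\oo=fK\oplus\m$. It makes the
residue field $\oo/\m=fK$ a discrete self-dual $C_n$-field, and hence a
self-dual $C_{n-1}$-field. This field is filtered if $K$ is filtered.
\end{enumerate}
\end{Th}

The proof occupies the rest of this subsection. We write $K=eV$.

\subsubsection{The Frobenius splitting.}
Let $\phi(x)=x^p$. By proposition~\ref{formal} this is a morphism of $K$. It
has slope $p$ in the filtered case.

\begin{prop} \label{split}
There is a morphism $\sigma:K\to K$ such that
$$
\sigma(1)=1 \qquad\mbox{and}\qquad \sigma(x^py)=x\,\sigma(y) \mbox{.}
$$
If $K$ is filtered, then $\sigma$ can be taken of slope $1/p$.
\end{prop}
\proof We put $C=D^{-1}\phi^*D$, so that $\tau(C(y)z)=\tau(yz^p)$ for all
$y,z\in K$. Then
$$
\tau(C(x^py)z)=\tau(y(xz)^p)=\tau(xC(y)z) \mbox{,}
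$$
and therefore $C(x^py)=xC(y)$. We choose $a$ with $\tau(a)\ne0$. Since
$\tau(C(a))=\tau(a)$, we have $C(a)\ne0$. We put $\sigma(y)=C(ay)/C(a)$. The
proposition is proved.

\begin{prop} \label{norm}
There are a function $w:K\to\dr\cup\{\infty\}$, finite on $K^*$ and infinite
at $0$, and an element $s\in K^*$, such that
\begin{equation} \label{axioms}
\begin{array}{ll}
w(x-y)\ge\min(w(x),w(y)) \mbox{,}\qquad & w(xy)\ge w(x)+w(y) \mbox{,}\\[2pt]
w(x^2)=2w(x) \mbox{,} & w(sx)=1+w(x) \mbox{.}
\end{array}
\end{equation}
The subspaces $K_a=\{x\mid w(x)\ge a\}$, $a\in\dr$, are weakly closed. They
define the topology and the bounded sets of $K$.
\end{prop}
\proof Let $s\ne0$ be topologically nilpotent, and let
$$
A=\{a\in K\mid aK(0)\subset K(0)\} \mbox{.}
$$
This is a weakly closed subring. It is open, because the multiplication is a
morphism. It is bounded, because $A\subset b^{-1}K(0)$ for any nonzero
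$b\in K(0)$, and a large power of $s$ is such an element. We replace $s$ by a
power, so that $s\in A$.

The subspaces $s^iA$, $i\in\dz$, are open, bounded and weakly closed. For
fixed $j$ and large $i$ we have $s^iA\subset K(j)$ and $s^iK(j)\subset A$. So
these subspaces define the topology and the bounded sets. We put
$$
v(x)=\sup\{i\mid x\in s^iA\} \mbox{.}
$$
This function satisfies~(\ref{axioms}), except perhaps for the identity for
squares.

The morphism $\sigma$ takes $A$ into $s^{-c}A$ for some $c\ge0$. Since
$\sigma(s^{pi}y)=s^i\sigma(y)$, we get $v(\sigma y)\ge v(y)/p-c-1$. For
$y=x^p$ this gives
$$
p\,v(x)\le v(x^p)\le p\,v(x)+p(c+1) \mbox{.}
$$
Hence the limit $w(x)=\lim_m v(x^{p^m})/p^m$ exists, and $0\le w-v\le c_1$ on
$K^*$ for a constant $c_1$. The function $w$ inherits the three properties of
$v$, and $w(x^p)=pw(x)$. We have
$$
p^mw(x)=w(x^{p^m})\ge\lfloor p^m/2\rfloor\,w(x^2)+\min(0,w(x)) \mbox{.}
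$$
Letting $m\to\infty$ we obtain $2w(x)\ge w(x^2)$, and the opposite inequality
is already known. Finally,
$$
K_a=\bigcap_{m\ge0}\{x\mid v(\phi^m(x))\ge p^ma-c_1\} \mbox{,}
$$
so $K_a$ is weakly closed. The proposition is proved.

\subsubsection{Multiplicativity.}
The next proposition does not use the categories $C_n$. As in~\cite{Ke}, we
construct a nonzero limit of elements whose inverses are unbounded. The
identity which produces these elements is a form of Hua's identity.

\begin{prop} \label{hua}
Let $K$ be any field with a function $w$, finite exactly on $K^*$, and an
element $s$ which satisfy~(\ref{axioms}). If $K$ is complete with respect to
$w$, then $w$ is a valuation.
\end{prop}
\proof We have $w(1)=0$, so $w(x)+w(x^{-1})\le0$. It is enough to prove that
this sum is always zero, because then $w(y)\ge w(xy)-w(x)$.

Let $r\in\dz$. We say that $x\in K$ is {\em $r$-bad} if
$$
w(x)<r \qquad\mbox{and}\qquad w(x^{-1})<-r-2 \mbox{.}
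$$
In this case the ball $\Omega=x+K_r$ does not contain $0$. We claim that
$$
\mu=\sup_{g\in\Omega}\,(-w(g^{-1}))
$$
is infinite. Suppose that it is finite. Since $\mu>r+2$, there is an integer
$j$ with $(\mu+r)/2\le j<\mu$. We put $\lambda=s^j$, and take any
$g\in\Omega$. As $j\ge r$, we have $g+\lambda\in\Omega$. Therefore
$w(\lambda^2/(g+\lambda))\ge2j-\mu\ge r$, and the element
$$
h=\frac{g^2}{g+\lambda}=g-\lambda+\frac{\lambda^2}{g+\lambda}
$$
also lies in $\Omega$. But $h^{-1}-g^{-1}=\lambda g^{-2}$, whence
$$
j+2w(g^{-1})\ge-\mu \mbox{.}
$$
This holds for all $g\in\Omega$, so $j-2\mu\ge-\mu$. That contradicts $j<\mu$,
and the claim follows.

Now suppose that $w(x)+w(x^{-1})<0$ for some $x$. By repeated squaring we make
this sum less than $-3$. After multiplication by a power of $s$ we have also
$-1\le w(x)<0$. So there is a $0$-bad element $x_0$. By the claim we find
successively $(r+1)$-bad elements $x_{r+1}\in x_r+K_r$ for $r\ge0$.

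This sequence has a limit $y\in x_0+K_0$, and $y\ne0$. We write
$x_r=y(1+\varepsilon_r)$, where $\varepsilon_r\to0$. For large $r$ the
geometric series gives $w((1+\varepsilon_r)^{-1})\ge0$, and then
$w(x_r^{-1})\ge w(y^{-1})$. This contradicts $w(x_r^{-1})<-r-2$. The
proposition is proved.

\medskip

Thus the function $w$ from proposition~\ref{norm} is a complete valuation.
We denote by $\oo=K_0$ its valuation ring, and by $\m$ the maximal ideal.

\subsubsection{Discreteness.}
For $0\le j\le n-1$ we consider the following condition:
$$
(T_j)\qquad \mbox{the map $e\iota_B:V_B\to K$ is continuous for every finite
$B\subset\dz^j$.}
$$
Condition $(T_0)$ always holds.

\begin{lem} \label{box}
Let $1\le l\le n$, and suppose that $(T_0),\ldots,(T_{l-1})$ hold. Then there
is a finite set $B\subset\dz^l$ such that
$$
x\equiv e\iota_B\pi_Bx \pmod{K_1}\qquad\mbox{for all } x\in\oo \mbox{.}
$$
\end{lem}
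\proof We call a set $S\subset V$ {\em $l$-bounded} if $\pi_{\{\beta\}}S$ is
bounded in $V_{\{\beta\}}$ for all $0\le j<l$ and $\beta\in\dz^j$. A linear
morphism $A$ preserves this property. Indeed, $A(S)$ is bounded. On the
bounded set $S$, a given coefficient of $Ax$ is a sum of components of $A$
applied to a fixed finite set of coefficients of $x$. So we can use induction
on $l$.

The character $\tau$ vanishes on some $K_a$. For $x\in\oo$ and $y\in V$ we
have $\langle Dx,y\rangle=\tau(x\cdot ey)$, and this is zero if $ey\in K_a$.
Let $j<l$ and $\beta\in\dz^j$. By $(T_j)$, all the characters from $D(\oo)$
vanish on one open subspace of $V_{\{-\beta\}}$. This means that
$\pi_{\{\beta\}}D(\oo)$ is bounded. So $D(\oo)$ is $l$-bounded. Since $D^{-1}$
is a morphism, $\oo$ is $l$-bounded too.

We construct sets $B_j\subset\dz^j$ with the required congruence, starting
from the one-point set $B_0=\dz^0$. Suppose that $B_j$ is given and $j<l$. For
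large $N$ we have $\pi_{B_j}\oo\subset V_{B_j}(-N)$, and, by $(T_j)$,
$e\iota_{B_j}V_{B_j}(N)\subset K_1$. Then $B_{j+1}=B_j\times[-N,N]$ has the
required property. The lemma is proved.

\medskip

The use of Baire's theorem below is modelled on the well-known proof that a
Banach algebra in which all ideals are closed is Noetherian.

\begin{prop} \label{discrete}
The subgroup $w(K^*)\subset\dr$ is discrete.
\end{prop}
\proof We suppose that it is dense. Then the ring $R=\oo/K_1$ is infinite. It
is local, and its maximal ideal $\bar\m=\m/K_1$ consists of nilpotent
elements.

If all the conditions $(T_j)$ held, then lemma~\ref{box} with $l=n$ would show
that $R$ is finite. So there is a least $l$ for which $(T_l)$ fails, and
$1\le l\le n-1$. We take $B\subset\dz^l$ from the lemma, and put
$$
U=V_B \mbox{,}\qquad N_a=\{x\in U\mid e\iota_Bx\in K_a\} \mbox{.}
$$
The subspaces $N_a$ are closed in $U$, because the $K_a$ are weakly closed. By
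the lemma, $e\iota_B$ induces a bijection $N_0/N_1\to R$, whose inverse is
induced by $\pi_B$. We give $R$ the quotient topology. It is complete and
metrizable, and the ideals $K_a/K_1$, $0\le a\le1$, are closed.

We show that $\bar\m$ is closed. Let $R(i)$ be the image of $N_0\cap U(i)$.
These subgroups form a base at zero, their intersection is $0$, and their
union is $R$. The multiplication of $R$ is induced by the bilinear morphism
$\pi_B(e\iota_Bx\cdot e\iota_By)$ on $U$. Hence for any $i,j$ we have
$R(i')R(i)\subset R(j)$ for all large $i'$. In particular, multiplication by a
fixed element is continuous. We choose $i<j$ with $1\in R(i)$ and
$1\notin R(j)$. Then
$$
I=\{x\in R\mid xR(i)\subset R(j)\}
$$
is an open subgroup which is closed under multiplication and does not contain
$1$. If $\varepsilon\in I$ and $1-\varepsilon\in\bar\m$, then
$1=\varepsilon^{p^m}\in I$ for large $m$, which is impossible. So the closure
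of $\bar\m$ is an ideal not containing $1$, and therefore equals $\bar\m$.

Now $\bar\m$ is the union of the closed subgroups $K_{1/m}/K_1$, $m\ge1$. By
Baire's theorem there is $a$, $0<a\le1$, such that
\begin{equation} \label{open}
K_a/K_1 \quad\mbox{is open in}\quad \bar\m \mbox{.}
\end{equation}

Since $(T_l)$ fails, there are a finite set $B'\subset\dz^l$ and a sequence
$x_i\to0$ in $V_{B'}$ such that the valuations of the elements
$y_i=e\iota_{B'}x_i$ are bounded above. They are also bounded below, because
$l\ge1$ and so $\iota_{B'}V_{B'}$ is bounded in $V$. We pass to a subsequence
on which $w(y_i)$ has a limit $r$. By density there is $b\in K$ with
$0<r+w(b)<a$. Then $by_i\in\m\setminus K_a$ for large $i$.

The class of $by_i$ in $R$ is represented by
$\pi_B(b\cdot e\iota_{B'}x_i)\in N_0$. This is the value at $x_i$ of a fixed
morphism $V_{B'}\to U$, so it tends to zero. We obtain a contradiction
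with~(\ref{open}). The proposition is proved.

\subsubsection{The residue field.}
We have proved the first statement of theorem~\ref{th1}. We now rescale $w$
so that $w(K^*)=\dz$, we define $K_a$ by the rescaled valuation, and we denote
by $s$ a uniformizer. First we construct a morphism which projects $K$ onto
$\oo$.

Let $P_0:K\to K$ be the coordinate projection to $V(0)$ followed by $e$. For
some integer $c>0$ it is the identity on $K_c$, and its image lies in
$K_{-c}$. So $P_1=s^{-c}P_0s^c$ is the identity on $\oo$, and its image lies
in $K_{-2c}$. We fix $m$ with $p^m>2c$, and consider on $K^*$ the function
$$
y\longmapsto w(\sigma^my)-w(y)/p^m \mbox{.}
$$
It takes values in $p^{-m}\dz\cup\{\infty\}$ and is finite at $1$. It is
bounded below, because it is invariant under multiplication by $s^{p^m}$ and
$\sigma^m(\oo)$ is bounded. So it attains its minimum at some $y_0$. We put
$\sigma_m(x)=\sigma^m(y_0x)/\sigma^m(y_0)$. Then
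$$
\sigma_m(x^{p^m})=x \qquad\mbox{and}\qquad w(\sigma_mx)\ge w(x)/p^m \mbox{.}
$$
It follows that the morphism
$$
P=\sigma_m\,P_1\,\phi^m
$$
is the identity on $\oo$, and that $w(Px)\ge-2c/p^m>-1$ for all $x$. Thus $P$
is a projection onto $\oo$, and $P'=sPs^{-1}$ is a projection onto $\m$.

We put $f=P-P'P$. It takes values in $\oo$, kills $\m$, and induces the
identity on $\oo/\m$. Hence $f$ is an idempotent, and $\oo=E\oplus\m$ for
$E=fK$. The $C_n$-space $E$ is discrete, because $E\cap\m=0$. The bilinear
morphism $(x,y)\mapsto f(xy)$ makes it a field isomorphic to $\oo/\m$.

It remains to check self-duality. The character $\tau$ is nonzero and
continuous. After replacing it by $\tau(s^j\,\cdot)$ for a suitable $j$ we have
$\tau(\m)=0$ and $\tau(\oo)\ne0$. Then $\tau(b\m)=0$ if and only if $b\in\oo$,
and $\tau(b\oo)=0$ if and only if $b\in\m$.

The space $\check E$ consists of the characters $\lambda$ of $K$ with
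$\lambda=\lambda f$. The map $E\to\check E$ defined by the restriction of
$\tau$ is $f^*D$. It is injective, because $E+\m=\oo$ and $E\cap\m=0$. Any
$\lambda\in\check E$ kills $\m$, so $b=D^{-1}\lambda$ lies in $\oo$. For
$y\in K$ we have
$$
\tau(f(b)f(y))=\tau(bf(y))=\lambda(f(y))=\lambda(y) \mbox{.}
$$
So $f^*D$ has the inverse $fD^{-1}$, which is a morphism.

If $K$ is filtered, then $\phi^m$, $P_1$ and $\sigma_m$ have slopes $p^m$, $1$
and $p^{-m}$. Therefore $P$, $f$ and the structure maps of $E$ have slope $1$.
Finally we apply proposition~\ref{lower} to $E$. Theorem~\ref{th1} is proved.

\subsection{The classification}

\begin{Th} \label{th2}
Let $K$ be a filtered self-dual $C_n$-field. Then there are a finite field
$k'$, a subset $J\subset\{1,\ldots,n\}$ and an isomorphism of fields
$$
\theta:k'_J\longrightarrow K
$$
which is an isomorphism of $C_n$-spaces. In particular, $K$ is a local field
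of dimension $|J|\le n$. Moreover,
$\tau(\theta x)=\mathop{\rm Tr}_{k'/k}\mathop{\rm Res}(x\omega)$ for a nonzero
differential form $\omega$ of degree $|J|$.
\end{Th}
\proof It is enough to find an isomorphism of fields $\theta:F=k'_J\to K$
which is a morphism. Indeed, $\tau\theta$ is then a nonzero character of $F$.
So it equals $\tau_F(b\,\cdot)$ for some $b\in F^*$, where $\tau_F$ is the
trace of the constant term. This gives the form $\omega$. It also gives
$\theta^*D\theta(x)=D_F(bx)$, so that $\theta^{-1}=b^{-1}D_F^{-1}\theta^*D$ is
a morphism.

We use induction on $n$. For $n=0$ the field $K$ is finite. If $n\ge1$ and $K$
is discrete, we apply proposition~\ref{lower} and the induction hypothesis,
and compose the resulting isomorphism with $e\iota_B$. In this case
$J\subset\{2,\ldots,n\}$.

Now let $K$ be nondiscrete. We have $\nu(xy)\ge\nu(x)+\nu(y)-c$ for a constant
$c$. There is $x\ne0$ with $\nu(x)>c$, and such an element is topologically
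nilpotent. So theorem~\ref{th1} applies. By induction there are a field
$F'=k'_{J'}$, $J'\subset\{2,\ldots,n\}$, and an additive map $g:F'\to\oo$
which induces an isomorphism of fields $F'\to\oo/\m$. By
proposition~\ref{lower} we can take $g=fe\iota_Bg'$, where $B$ is an interval
and $g':F'\to V_B$ is a morphism of level $n-1$.

The elements $t_j$, $j\in J'$, form a $p$-basis of $F'$. By Cohen's structure
theorem there is a ring homomorphism $\theta':F'\to\oo$ which is congruent to
$g$ modulo $\m$ and takes $t_j$ to $u_j=g(t_j)$, see~\cite[ch.~7]{E}. Let $s$
be a uniformizer of $K$. We obtain an isomorphism of fields
$$
\theta:F'((t_1))\longrightarrow K \mbox{,}\qquad
\theta\Big(\sum x_it_1^i\Big)=\sum\theta'(x_i)s^i \mbox{.}
$$
It takes $t_1^iF'[[t_1]]$ to $s^i\oo$. So we have only to check that its
components are morphisms.

Let $q=p^r$. Every $x\in F'$ has a unique expansion
$x=\sum_\alpha t^\alpha x_\alpha^q$, where
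$\alpha\in\{0,\ldots,q-1\}^{J'}$. The coefficient of $t^\gamma$ in $x_\alpha$
is the $q$-th root of the coefficient of $t^{q\gamma+\alpha}$ in $x$. So the
maps $x\mapsto x_\alpha$ are morphisms of level $n-1$. We have
\begin{equation} \label{teich}
\theta'(x)=\sum_\alpha u^\alpha\,\theta'(x_\alpha)^q\equiv
\sum_\alpha u^\alpha\,\phi^r(g(x_\alpha)) \pmod{\m^q} \mbox{.}
\end{equation}
A component of $\theta$ is a map $x\mapsto\pi_{\{j\}}(s^i\theta'(x))$. For
large $r$ the projection $\pi_{\{j\}}$ kills $s^i\m^q$. Then by~(\ref{teich})
the component is the finite sum
$$
x\longmapsto\sum_\alpha
\big(\pi_{\{j\}}\,s^iu^\alpha\phi^rfe\,\iota_B\big)(g'(x_\alpha)) \mbox{.}
$$
Each term is a composition of morphisms of level $n-1$. So $\theta$ is a
morphism, and we take $J=J'\cup\{1\}$. The theorem is proved.

\medskip

In the category $C_2$, where the Fourier transform of~\cite{OP} is defined,
one topologically nilpotent element replaces all the conditions on slopes.

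\begin{cor}
A self-dual $C_2$-field which contains a nonzero topologically nilpotent
element is isomorphic, as a field and as a $C_2$-space, to $k'((t_1))$ or to
$k'((t_2))((t_1))$ for a finite field $k'$.
\end{cor}
\proof The slopes were used in the proof of theorem~\ref{th2} only to find a
topologically nilpotent element at each nondiscrete stage. At the first stage
such an element is given. The residue field $E$ is a $C_1$-field. If it is
nondiscrete, then $\{a\in E\mid aE(0)\subset E(0)\}$ is an infinite profinite
domain. It is therefore a local ring with an open, hence nonzero, maximal
ideal, and the elements of this ideal are topologically nilpotent. So the same
proof applies. The corollary is proved.

\begin{nt} {\em
By theorem~\ref{th2} and the first example, a field of characteristic $p$ is a
local field of dimension at most $n$ with finite last residue field if and
only if it has a structure of a filtered self-dual $C_n$-field. The latter
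condition does not mention valuations.}
\end{nt}

\end{document}
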